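# A short proof of the Miranda–Zanardini theorem on rational elliptic surfaces of index two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miranda and Zanardini described the moduli of marked rational elliptic surfaces of index two by a non-complete toric variety of dimension nine, compactified by quotients of $\mathbb A^{12}$ by $\mathbb G_m^3$. We give a short proof. One Riemann–Roch count produces the equation of the surface, and one linear identity produces the compactifications. We also prove the coarse moduli property and show that exactly one point of the toric variety fails to represent a surface.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic different from $2$ and $3$. A *rational elliptic surface of index two* is a smooth projective rational surface $Y$ on which $|-2K_Y|$ defines a relatively minimal fibration $Y\to\mathbb P^1$ with smooth generic fibre of genus one. A *marked surface* is such a $Y$ together with a smooth rational bisection $\theta$.

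### Previous results

Miranda [Mi] constructed moduli of rational elliptic surfaces with a section. Zanardini [Za] studied unmarked surfaces of index two through pencils of sextics. For marked surfaces, Miranda and Zanardini proved the following [MZ, Theorem 1.1].

> A moduli space for marked surfaces exists as a non-complete toric variety of dimension $9$, obtained as a quotient of a single affine toric variety by $\mathbb G_m$. Compactifications exist as complete toric varieties, obtained as quotients of $\mathbb A^{12}$ by $\mathbb G_m^3$.

As their Theorems 4.1 and 5.4 make precise, the marked surfaces correspond bijectively to a subset of this toric variety, the set of "allowable" orbits.

Their proof analyses the fixed locus of an involution of $Y$, blows up two points, takes the quotient, and contracts two curves. This produces a tacnodal branch curve in $\mathbb P^1\times\mathbb P^1$. They then compute the fan of the toric variety and compare it, chamber by chamber, with the fans of the quotients of $\mathbb A^{12}$.

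Since then, Rollenske, Ulivi and Zanardini [RUZ] have constructed double cover and determinantal models for general elliptic surfaces with a bisection. Lee and Lee [LL] have constructed stable pair compactifications for every index $m\ge2$. I know of no other proof of the theorem above.

### Statement

Let $V\cong\mathbb A^{12}$ be the space of polynomials

$$f(x,s)=a\,x^3+b\,x^2s^2+c\,xs^4+h(x,s),\qquad h=\sum_{i+j\le3,\ i\le 2}h_{ij}\,x^is^j .$$

The torus $G=\mathbb G_m^3$ acts by $f\mapsto\lambda f(\mu x,\nu s)$. It acts on the coefficient of $x^is^j$ through the character $(1,i,j)$. We write $[a],[c],[h_{ij}]$ for the characters of these coefficients. Put

$$U=\{f\in V: ac\ne0,\ h\ne0\},\qquad f_0=x(x+s^2+1)^2 .$$

**Theorem.**

1. *Isomorphism classes of marked surfaces correspond bijectively to $G$-orbits of squarefree $f\in U$. The surface is the relatively minimal model of $y^2=f(x,s)$ over the $x$-line, and $\theta$ is the horizontal pole of $s$. The remaining elements of $U$ form the single orbit $Gf_0$.*

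2. *The geometric quotient $T=U/G$ exists, and*
$$T\cong\big(\mathbb A^1\times\mathbb P(1,2,2,3,3,4,4,5,6)\big)/\{\pm1\}.$$
*It is a non-complete toric variety of dimension $9$. It is the GIT quotient of the affine toric variety $\mathbb A^{10}/\{\pm1\}$ by $\mathbb G_m$.*

3. *Let $\chi$ be any character of $G$ that is a combination of $[a],[c],[h_{21}]$ with positive rational coefficients. Then $\mathbb A^{12}/\!/_\chi G$ is a projective toric variety containing $T$ as a dense open subset. Every point of $U$ is $\chi$-stable.*

4. *The variety $M=T\smallsetminus\{Gf_0\}$ is a coarse moduli space for marked surfaces, with families as defined in §5. The variety $M$ itself is not toric.*

### What is new

Parts 1–3 contain the theorem of [MZ], with the same varieties. Our coefficient of $x^is^j$ is their $a_{3-i,4-j}$. Part 3 treats at once all the shaded chambers in their Figure 2 and the walls between them.

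The main contribution is the proof, in §§2–4. It needs no fixed locus, quotient surface, fan or chamber decomposition. It uses nothing about the type of the double fibre, and no result of [MZ].

There are also two additions to [MZ]: the non-allowable locus of $T$ is determined, and part 4 is proved. Part 4 shows that passing to a subset of the toric variety, as [MZ] do, cannot be avoided.

The twelve coefficients and the slice $a=c=1$ come from [MZ]. The argument of §2 imitates the textbook derivation of the Weierstrass equation. The construction in §3 is an explicit case of the known description of these surfaces as blow-ups of weak del Pezzo surfaces of degree one at torsion points [DM, Theorem 4.2]. The weighted projective space in part 2 is Looijenga's space for $E_8$ [Lo]; see [FMW] for its relation to del Pezzo surfaces.

### Standard facts used

We use Castelnuovo's rationality criterion, the basic properties of GIT quotients [Do], and the following three facts.

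**(A)** If $N$ is an effective nef divisor with $N^2>0$ on a smooth projective rational surface, then $h^0(K+N)=1+\frac12N\cdot(K+N)$.

This is Riemann–Roch with Ramanujam's vanishing [Ra]. It holds in every characteristic: $N$ is numerically connected, so $h^0(\mathcal O_N)=1$, and then $H^1(\mathcal O)=0$ gives $H^1(\mathcal O(-N))=0$.

**(B)** A relatively minimal genus one fibration is determined by its generic fibre [Li, §9.3].

**(C)** Let $A,B\in k[s]$ with $4A^3+27B^2\neq0$. The surface $y^2=\xi^3+A\xi+B$ has at most Du Val singularities, unless $\operatorname{ord}A\ge4$ and $\operatorname{ord}B\ge6$ at some point of the $s$-line [Ka], [Li, §9.4]. Du Val singularities are rational, and their minimal resolutions are crepant.

## 2. From a surface to its equation

Let $(Y,\theta)$ be a marked surface. By Riemann–Roch there is an $F\in|-K_Y|$, and $2F$ is a fibre. Thus $F$ is nef, $F^2=0$ and $F\cdot\theta=1$. By adjunction, $\theta^2=-1$. Put

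$$L(m,n)=H^0(Y,mF+n\theta)\subset k(Y).$$

Then $L(2,0)=\langle1,x\rangle$, where $x$ is a coordinate on the base with polar divisor $2F$. Hence $L(1,0)=k$. For $m\ge n\ge1$, fact (A) applies to $N=(m+1)F+n\theta$ and gives $\dim L(m,n)=1+mn-\binom n2$. In particular,

$$\dim L(1,1)=2,\quad\dim L(3,1)=4,\quad\dim L(3,2)=6,\quad\dim L(6,4)=19.\tag{1}$$

Call $f\in V$ an *equation* of $(Y,\theta)$ if the field $k(Y)$ has generators $x\in L(2,0)$, $s\in L(1,1)$, $y\in L(3,2)$ with $y^2=f(x,s)$.

**Proposition 1.** *The equations of $(Y,\theta)$ form exactly one $G$-orbit. Each of them determines $(Y,\theta)$, is squarefree, and lies in $U$.*

*Proof.* **Existence.** Choose nonconstant $x\in L(2,0)$ and $s\in L(1,1)$. Since $L(1,0)=k$, the function $s$ has a simple pole along $\theta$. The restriction map

$$L(3,2)\to H^0\big(\mathcal O_\theta(3F+2\theta)\big)=H^0(\mathbb P^1,\mathcal O(1))$$

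has kernel $L(3,1)$, so it is onto by (1). Choose $y$ such that $s^2$ and $y$ map to a basis. Then $z=(y/s^2)|_\theta$ has degree one on $\theta$, while $x|_\theta$ has degree two. So $z\notin k(x)$.

Comparing leading terms along $\theta$ now shows that the functions $s^j$ and $ys^j$, for $j\ge0$, are linearly independent over $k(x)$. Since $s$ has degree two on the generic fibre, $k(Y)$ is quadratic over $k(x,s)$. Hence $k(Y)=k(x,s,y)$.

Let $P=\langle1,s,s^2,x,xs\rangle$. Let $Q$ be the span of the fourteen monomials $x^is^j$ with $j\le4$ and $2i+j\le6$, so that $Q=V\oplus\langle s^4,xs^3\rangle$. Independence and (1) give

$$L(3,2)=P\oplus ky,\qquad L(6,4)=Q\oplus yP.\tag{2}$$

Thus $y^2-2gy\in Q$ for some $g\in P$, and also $g^2\in Q$. Replace $y$ by $y-g$, which changes $z$ by a constant. We obtain $y^2=f(x,s)$ with $f\in Q$.

The coefficient of $s^4$ in $f$ has the form $cx+d$. It restricts to $z^2$ on $\theta$, so $c\neq0$. A translation of $x$ removes the monomial $s^4$, and then a translation of $s$ removes $xs^3$. Now $f\in V$.

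**Uniqueness.** Let $x',s',y'$ give another equation. Then $x'$ and $s'$ are affine functions of $x$ and $s$ respectively. We have $y'\in P\oplus ky$ and $y'\notin k(x,s)$, while $y'^2\in k(x,s)$. So $y'$ is a scalar multiple of $y$.

Since $c\ne0$, a nonzero translation of $x$ would reintroduce $s^4$, and one of $s$ would reintroduce $xs^3$. Only the rescalings of $x,s,y$ remain, and these sweep out the orbit $Gf$.

The equation determines the generic fibre and the pole of $s$ on it. By (B), it determines $(Y,\theta)$.

**$f$ is squarefree.** A repeated factor involving $s$ would reduce the generic fibre to a curve $y^2=(\text{polynomial of degree}\le2\text{ in }s)$, which does not have genus one. A repeated factor in $k[x]$ is impossible because the coefficient of $s^4$ is $cx$.

**$a\neq0$.** Otherwise $y^2=f$ is a smooth conic over $k(s)$. Let $\sigma:\widetilde Y\to Y$ be a sequence of blow-ups on which $s$ becomes a morphism. A general fibre $C$ of $s$ is smooth and rational with $C^2=0$, so $-K_{\widetilde Y}\cdot C=2$. As $K_{\widetilde Y}-\sigma^*K_Y$ is effective, $F\cdot\sigma_*C\ge2$. But $\sigma_*C$ is part of a member of $|F+\theta|$, so $F\cdot\sigma_*C\le F\cdot(F+\theta)=1$, a contradiction.

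**$h\ne0$.** Otherwise $(y/s^3)^2=f(x/s^2,1)$, and $f(u,1)$ is a squarefree cubic in $u$. The rational surface $Y$ would then dominate an elliptic curve. ∎

## 3. From an equation to its surface

**Lemma 2.** *Suppose $f\in U$ factors as $a(x-q_1)(x-q_2)(x-q_3)$ with $q_i\in k[s]$. After renumbering, $q_1=0$ and $\deg q_2=\deg q_3=2$.*

*Proof.* Give $x$ weight $2$ and $s$ weight $1$. Then $f$ has weighted degree $6$, so every $q_i$ has degree at most $2$. The coefficient of $x$ in $f$ has degree $4$ in $s$, so at least two of the $q_i$ have degree $2$. Since $\deg f(0,s)\le3$, the third is zero. ∎

**Proposition 3.** *If $f\in U$ is not squarefree, then $f\in Gf_0$. If it is squarefree, it is an equation of a marked surface.*

*Proof.* Suppose $f$ is not squarefree. It is a cubic in $x$ with constant leading coefficient, so it factors as in Lemma 2. Hence $f=ax(x-q)^2$ with $\deg q=2$. The absence of $xs^3$ means that $q$ has no linear term, and $h\neq0$ then means that $q(0)\ne0$. So $f\in Gf_0$.

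Now let $f$ be squarefree. In $\mathbb P(1,1,2,3)$, with coordinates $t,s,x,y$, consider the sextic

$$X_f:\quad y^2=t^6f(x/t^2,\,s/t).$$

It avoids the two singular points of $\mathbb P(1,1,2,3)$, and it is smooth at its only point with $t=s=0$.

**$X_f$ has at most Du Val singularities.** Completing the cube writes the right side as $a(\xi^3+A\xi+B)$, with binary forms $A,B$ in $t,s$ of degrees $4,6$. The discriminant is nonzero because $f$ is squarefree.

By (C), applied in the charts $t=1$ and $s=1$, we need only exclude the case $A\in k\ell^4$, $B\in k\ell^6$ for a linear form $\ell(t,s)$. In that case $f$ factors as in Lemma 2, with all differences $q_i-q_j$ in $k\,\ell(1,s)^2$. By the lemma, $q_1=0$, and $q_2,q_3$ are nonzero multiples of one square $(s-s_0)^2$. The absence of $xs^3$ gives $s_0=0$. Then $h=0$, a contradiction.

As $X_f$ is a weighted hypersurface of degree $6$, we have $H^1(\mathcal O_{X_f})=0$ and $\omega_{X_f}=\mathcal O(6-7)=\mathcal O(-1)$. Its minimal resolution therefore has $q=P_2=0$, so it is rational.

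**The fibration.** The sections $t^2$ and $x$ of $\mathcal O(2)$ have exactly one common zero on $X_f$, namely $p=(0:1:0:0)$. In the chart $s=1$, the equation reads

$$y^2=x\,u(t,x)+t^3v(t),\qquad u(0,0)=c\neq0 .$$

So $p$ is a smooth point with local parameters $t,y$. The sections $t^2$ and $x$ vanish there to order two, with coprime leading forms $t^2$ and $y^2/c$.

Let $Y$ be the minimal resolution of the blow-up of $X_f$ at $p$, and let $\theta$ be the exceptional curve over $p$. Write the pullback of $\{t=0\}$ as $F+\theta$. Then $K_Y\sim-(F+\theta)+\theta=-F$. By the previous paragraph, $x/t^2$ is a morphism $Y\to\mathbb P^1$ with polar divisor $2F$.

Set $t=1$. The generic fibre is the curve $y^2=f(x,s)$, where $f$ is a squarefree quartic in $s$ over $k(x)$. It is therefore smooth of genus one. The fibration is given by $|2F|=|-2K_Y|$. It is relatively minimal because $K_Y$ has degree zero on every fibre component. The curve $\theta$ is a bisection because $-2K_Y\cdot\theta=2$.

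Finally, $x\in L(2,0)$ and $s\in L(1,1)$, and $y\in L(3,2)$ because $y$ vanishes at $p$. So $f$ is an equation of $(Y,\theta)$. ∎

Propositions 1 and 3 prove part 1 of the Theorem.

## 4. The quotients

**Proof of part 2.** Put $w_{ij}=6-2i-j$. For the nine coefficients $h_{ij}$, these numbers are $1,2,2,3,3,4,4,5,6$.

The homomorphism $([a],[c]):G\to\mathbb G_m^2$ is surjective, with kernel

$$H=\{(\varepsilon\nu^{-6},\ \varepsilon\nu^2,\ \nu):\varepsilon=\pm1\}\cong\{\pm1\}\times\mathbb G_m .$$

Hence $U=G\times^HS$, where $S=\mathbb A^1\times(\mathbb A^9\smallsetminus0)$ is the slice $a=c=1$. The group $H$ acts on it by

$$b\mapsto\varepsilon b,\qquad h_{ij}\mapsto\varepsilon^{i+1}\nu^{-w_{ij}}h_{ij}.$$

Dividing by the two factors of $H$ in either order gives the geometric quotient

$$T=U/G=S/H=\big(\mathbb A^1\times\mathbb P(w_{ij})\big)/\{\pm1\}=\operatorname{Proj}\,k[b,h_{ij}]^{\{\pm1\}},$$

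where $\deg b=0$ and $\deg h_{ij}=w_{ij}$. The last expression is the GIT quotient of $\mathbb A^{10}/\{\pm1\}$ by $\mathbb G_m$. The invariant ring is normal and spanned by monomials, so both $\mathbb A^{10}/\{\pm1\}$ and $T$ are toric. The variety $T$ has dimension $9$. It is not complete because $b^2$ is a nonconstant regular function on it. ∎

**Proof of part 3.** By definition, $V/\!/_\chi G=\operatorname{Proj}R$, where $R_n\subset k[V]$ is spanned by the monomials of character $n\chi$. Thus $R$ is the semigroup ring of the lattice points in a rational cone. Every coordinate has a character with first entry $1$, so $R_0=k$. Hence $\operatorname{Proj}R$ is a projective toric variety.

Since $[a]=(1,3,0)$, $[c]=(1,1,4)$ and $[h_{ij}]=(1,i,j)$, we have

$$2w_{ij}\,[h_{21}]=2\,[h_{ij}]+(7-3i-j)\,[a]+(3-i-j)\,[c].\tag{3}$$

The last two coefficients are nonnegative, because $i\le2$ and $i+j\le3$. So, for *every* $(i,j)$, the character $\chi$ is a combination of $[a],[c],[h_{ij}]$ with positive rational coefficients. Clearing denominators gives a monomial of positive degree in $R$ whose nonvanishing locus in $V$ is exactly

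$$U_{ij}=\{a\,c\,h_{ij}\ne0\}.$$

Consequently $U=\bigcup U_{ij}$ is semistable, and it is the full preimage of an open subset of $\operatorname{Proj}R$. That open subset is a categorical quotient of $U$, so it is $T$. It is dense because $\operatorname{Proj}R$ is irreducible.

Since $w_{ij}\neq0$, the characters $[a],[c],[h_{ij}]$ are linearly independent. So all stabilizers on $U_{ij}$ are finite. All orbits in $U_{ij}$ then have the same dimension and are closed in it, so its points are stable. ∎

This completes the proof of the theorem of Miranda and Zanardini.

## 5. Supplement: families and the missing point

A *family* over a variety $B$ is a flat projective morphism $\pi:\mathcal Y\to B$ with a relative effective Cartier divisor $\Theta$, subject to two conditions:

- every closed fibre is a surface with at most Du Val singularities, none of them on $\Theta$;
- the minimal resolution of each closed fibre, with the curve cut out by $\Theta$, is a marked surface.

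This includes all smooth projective families of marked surfaces. Du Val points are allowed, as they are for Weierstrass fibrations in [Mi]. Two families over $B$ are identified if they give isomorphic marked surfaces at every point.

By part 1, a family has a classifying map $B\to M$ on closed points. To say that $M$ is a coarse moduli space means that these maps are morphisms and that $M$ is universal for this property.

**Classifying maps are morphisms.** By crepancy, the sections of $\omega_{\mathcal Y/B}^{-m}(n\Theta)$ on a fibre form the space $L(m,n)$ of its resolution. For every $(m,n)$ used in §2, the dimension of this space is constant. By Grauert's theorem [Ha, III.12.9], the direct images of these sheaves are locally free and commute with restriction to fibres.

So the section defining $F$ and the sections $x,s,y$, chosen on one fibre, extend over a neighbourhood in $B$. Linear independence is an open condition, so the decompositions (2) persist nearby. The coefficients of $y^2$ in the second decomposition are then regular functions on that neighbourhood. Completing the square and translating $x$ and $s$ require division only by $2$ and by the unit $c$. Thus the classifying map lifts locally to a morphism into $U$.

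**Universality.** Let $W=U\smallsetminus Gf_0$. The sextics $X_f$, for $f\in W$, form a flat family that is smooth along the section $p$. Blowing up this section gives a family whose classifying map is the quotient map $W\to M$.

Let $\varphi:M\to Z$ be a map on closed points to a variety, and suppose its composite with every classifying map is a morphism. Then $W\to Z$ is a $G$-invariant morphism. Since $W\to M$ is a categorical quotient, $\varphi$ is a morphism. This is the universal property.

**$M$ is not toric.** Since $T$ is normal and only one point is removed, $\mathcal O(M)=\mathcal O(T)=k[b^2]$. A torus acting on $M$ with a dense orbit would act on $\operatorname{Spec}k[b^2]=\mathbb A^1$, transitively outside one point. So all fibres of $b^2:M\to\mathbb A^1$, with at most one exception, would be isomorphic as schemes.

The general fibre is $\mathbb P(w_{ij})$, which is complete and reduced. But there are two exceptions.

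- The fibre over $4$ is not complete. Indeed $f_0$ has $a=c=1$ and $b=2$, so the missing point lies in this fibre.
- The fibre over $0$ is not reduced. The involution acts nontrivially on $\mathbb P(w_{ij})$, since it negates $h_{20}/h_{21}^2$. So $\mathbb A^1\times\mathbb P(w_{ij})\to T$ is étale at a general point of $\{b=0\}$, where $b^2$ vanishes to order two.

This contradiction finishes the proof of part 4. ∎

## References

[Do] I. Dolgachev, *Lectures on Invariant Theory*, LMS Lecture Note Series 296, Cambridge University Press, 2003.

[DM] I. Dolgachev and G. Martin, Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics, *Adv. Math.* 400 (2022).

[FMW] R. Friedman, J. Morgan and E. Witten, Vector bundles and F theory, *Comm. Math. Phys.* 187 (1997), 679–743.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Ka] A. Kas, Weierstrass normal forms and invariants of elliptic surfaces, *Trans. Amer. Math. Soc.* 225 (1977), 259–266.

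[LL] D. Lee and Y. Lee, Compact moduli of elliptic surfaces with a multiple fiber, arXiv:2509.07467.

[Li] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.

[Lo] E. Looijenga, Root systems and elliptic curves, *Invent. Math.* 38 (1976), 17–32.

[Mi] R. Miranda, The moduli of Weierstrass fibrations over $\mathbb P^1$, *Math. Ann.* 255 (1981), 379–394.

[MZ] R. Miranda and A. Zanardini, The moduli space of rational elliptic surfaces of index two, arXiv:2111.07294.

[Ra] C. P. Ramanujam, Remarks on the Kodaira vanishing theorem, *J. Indian Math. Soc.* 36 (1972), 41–51.

[RUZ] S. Rollenske, A. Ulivi and A. Zanardini, Explicit birational models of marked elliptic surfaces of relative degree two, arXiv:2608.19970.

[Za] A. Zanardini, Stability of pencils of plane sextics and Halphen pencils of index two, arXiv:2101.03152.
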